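\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{mathpazo}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\sset}{s\mathscr{S}\mathrm{et}}
\newcommand{\ssset}{ss\mathscr{S}\mathrm{et}}
\newcommand{\sS}{s\mathscr{S}}
\newcommand{\ssS}{ss\mathscr{S}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\row}[1]{\langle #1\rangle}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\hx}{\mathbin{\widehat{\times}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
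\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{Markings vs.\ Complete Segal Objects: D\'ecalage Edition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rasekh's theorem that, over an arbitrary base, the Cartesian model structures on the following are Quillen equivalent:
\begin{enumerate}
 \item marked simplicial sets,
 \item bisimplicial sets,
 \item marked simplicial spaces,
 \item bisimplicial spaces.
\end{enumerate}
The proof does not pass through straightening. The equivalence from bisimplicial to marked objects is the diagonal, and the argument rests on one computation, the d\'ecalage of a horn.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
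\tableofcontents

\section{Introduction}

\subsection{Four Models for Cartesian Fibrations}
A presheaf of $(\infty,1)$-categories is usually presented by its Cartesian fibration, and there are two ways to record such a fibration. Lurie \cite{HTT} keeps the total category and marks its Cartesian edges. Boavida de Brito \cite{BdB} and Rasekh \cite{RasCSS} record, for each $k$, the right fibration whose objects are chains of $k$ morphisms in a fiber. These right fibrations form a {\it complete Segal object}. Both methods work over a simplicial set $S$ and over a simplicial space $X$, so there are four model categories:
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}
\hline
Base & Markings & Complete Segal Objects \\ \hline
Simplicial set $S$ & $(\sset^+_{/S})^{Cart}$ & $(\ssset_{/S})^{Cart}$ \\ \hline
Simplicial space $X$ & $(\sS^+_{/X})^{Cart}$ & $(\ssS_{/X})^{Cart}$ \\ \hline
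\end{tabular}
\end{center}
The main theorem of \cite{Ras} says that the four are Quillen equivalent when $X=p_1^*S$ or $S=t_!X$, where $p_1^*$ and $t_!$ are the functors of Joyal and Tierney. There is no fibrancy condition on the base. We prove this theorem, including the existence of the model structure on marked simplicial spaces, as Theorem~\ref{the:main}.

\subsection{Cartesian Fibrations via D\'ecalage}
The diagonal of a bisimplicial set carries an evident marking. This defines a left Quillen functor $L:\ssset_{/S}\to\sset^+_{/S}$, with right adjoint $R$. To invert $R$, recall that an edge of a Cartesian fibration factors as an edge in a fiber followed by a Cartesian edge. Pairs of this shape are the edges of the {\it codiagonal} $TW$ of a bisimplicial set $W$, where $T$ is right adjoint to the d\'ecalage $D$. The proof has three steps.
\begin{enumerate}
 \item Up to an anodyne extension, the d\'ecalage of a horn inclusion is the same horn inclusion placed in a single fiber. Hence $TW$ is a Cartesian fibration when $W$ is fibrant.
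 \item Up to equivalence, neither $R$ nor $T$ changes the fibers.
 \item There are natural maps $W\to RTW$ and $E\leftarrow QE\to TRE$. They are equivalences because they are equivalences on fibers.
\end{enumerate}
Everything is natural in the base, so the argument applies row by row over a simplicial space.

\subsection{Why a Direct Approach?}
The proof in \cite{Ras} connects the two columns of the table by a zig-zag through three functor categories. It uses both of Lurie's straightening theorems \cite[Theorems 2.2.1.2, 3.2.0.1]{HTT} and a separate marked version of the Joyal--Tierney comparison. The direct approach saves the following.
\begin{itemize}
 \item {\bf Straightening:} The columns are joined by the single functor $L$, as asked for in the introduction of \cite{Ras}. Simplicial categories and straightening functors do not appear.
 \item {\bf The marked Joyal--Tierney comparison:} This now follows from $2$-out-of-$3$.
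 \item {\bf Auxiliary model structures:} The Cartesian model structure on marked simplicial spaces is built in one step instead of three.
\end{itemize}
As in \cite{Ras}, we take for granted the theorems of Joyal and Tierney and their analogue for right fibrations. The formal passage from there to the equivalence of the two bisimplicial models (Lemma~\ref{lem:cso}) is the one step that we leave unchanged.

\subsection{Relation to Other Work}
The functors we use are not new. D\'ecalage is due to Illusie \cite{Ill} and the codiagonal to Artin and Mazur \cite{AM}. The map from the diagonal to the codiagonal is studied by Cegarra and Remedios \cite{CR} and by Stevenson \cite{Ste}.

The closest works are those of Nuiten and Dutta. Nuiten \cite{Nui} uses the d\'ecalage of a simplex, which he calls the arrow double category, to compare two kinds of fibrations of double $\infty$-categories. This contains the $\infty$-categorical form of the comparison between the columns over a complete Segal base. Dutta \cite{Dut} proves that a marked diagonal is a Quillen equivalence from left double fibrations to coCartesian fibrations over the nerve of an ordinary category. He also uses the codiagonal as the inverse of the right adjoint, so the plan of Section~\ref{sec:core} is already present in his paper. His proof relies on a theorem of Stevenson comparing diagonal and codiagonal in the Joyal model structure. Our contribution is a short way of carrying out this plan (Lemmas~\ref{lem:horn} and~\ref{lem:Q}). It does not need that theorem and assumes nothing about the base, which is what allows us to reach simplicial spaces.

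Arakawa \cite{Ara} pointed out a gap in the construction of the model structure on marked simplicial spaces in \cite{Ras} and repaired it when the base is a point. Definition~\ref{def:anodyne} is in the spirit of his marked bianodyne extensions. We use no result proved in \cite{Ras}, \cite{Nui}, \cite{Dut} or \cite{Ara}.

\subsection{Notations}
We follow the notation of \cite{Ras}. In particular $\Lambda[m]_i$ is a horn and $J[l]$ is the nerve of the contractible groupoid on $\{0,\dots,l\}$. A marked object over $S$ or $X$ is an object over $S^\sharp$ or $X^\sharp$. In all our model categories of simplicial objects the cofibrations are the monomorphisms, and a {\it trivial fibration} is a map that lifts against all of them. For marked simplicial sets this means that the underlying map is a trivial Kan fibration and that an edge is marked whenever its image is. The four categories in the table always carry their Cartesian model structures.

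\section{Review of Relevant Concepts}
This section fixes conventions and states the results that we quote.

\subsection{Three Simplicial Directions}
We use a {\it fiber index} $k$, a {\it base index} $n$ and a {\it space index} $l$. Thus we write $S_n$ for a simplicial set, $X_{nl}$ for a simplicial space, $W_{kn}$ for a bisimplicial set and $W_{knl}$ for a bisimplicial space. The bases $S$ and $X$ are regarded as constant in $k$.

For a simplicial set $A$ and a simplicial set or simplicial space $B$, let $A\boxtimes B$ be the bisimplicial object $k\mapsto\coprod_{A_k}B$.

If $\cE$ is $\sset$, $\sset^+$ or $\ssset$, then the category $s\cE$ of simplicial objects indexed by $l$ is $\sS$, $\sS^+$ or $\ssS$, respectively. For $B\in\cE$ and a space $K$, let $B\boxtimes K\in s\cE$ be $l\mapsto\coprod_{K_l}B$. For $Y\in s\cE$ we write $Y\row{l}\in\cE$ for the $l$-th {\it row} and put $Y\row{K}=\lim_{\Delta[l]\to K}Y\row{l}$.

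We denote the pushout product for $\boxtimes$ by $\bx$, and the one for $\times$ by $\hx$. Given $f:Y\to Z$ in $s\cE$ and a map of spaces $w:K\to K'$, the map $f$ lifts against $j\bx w$ if and only if
\[ f\row{w}: Y\row{K'}\to Y\row{K}\times_{Z\row{K}}Z\row{K'} \]
lifts against $j$. Let $\partial_l$ be the inclusion $\partial\Delta[l]\to\Delta[l]$. By the skeletal filtration, the monomorphisms of $s\cE$ are generated by the maps $j\bx\partial_l$ with $j$ a monomorphism.

\subsection{Model Categories}
We use the following standard facts.
\begin{enumerate}
 \item[(M1)] A cofibration is trivial if it lifts against all fibrations between fibrant objects. An adjunction is therefore Quillen if the left adjoint preserves cofibrations and the right adjoint preserves fibrations between fibrant objects \cite[7.14, 7.15]{JT}.
 \item[(M2)] A map between fibrant objects factors as a section of a trivial fibration followed by a fibration \cite[Factorization Lemma]{Bro}.
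 \item[(M3)] A Quillen adjunction is a Quillen equivalence if and only if its right derived functor is an equivalence of homotopy categories. A natural weak equivalence of left Quillen functors induces a weak equivalence of their right adjoints on fibrant objects \cite[1.3.13, 1.4.4]{Hov}.
 \item[(M4)] Left Bousfield localization does not change the fibrations or the weak equivalences between local objects \cite[3.3.16, 3.2.13]{Hir}.
\end{enumerate}
We also need Olschok's extension of Cisinski's existence theorem.

\begin{theorem}[{\cite{Ols}; see also \cite[Theorem 2.17]{Ngu}}]\label{the:olschok}
Let $\mathrm{An}\subseteq\mathrm{Cof}$ be saturated classes in a locally presentable category, each generated by a set, with every map $\emptyset\to Y$ in $\mathrm{Cof}$. Let $I$ be a colimit preserving endofunctor with natural maps $e_0,e_1:\id\to I$ that have a common retraction. Suppose that pushout product with $(e_0,e_1):\id\sqcup\id\to I$ preserves both classes, and that pushout product with $e_0$ or $e_1$ takes $\mathrm{Cof}$ into $\mathrm{An}$. Then there is a combinatorial model structure with cofibrations $\mathrm{Cof}$ in which a map with fibrant target is a fibration if and only if it lifts against $\mathrm{An}$.
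\end{theorem}

\subsection{Complete Segal Spaces and Right Fibrations}
Let $\sset^{Joy}$ be the Joyal model structure and $\sS^{CSS}$ Rezk's simplicial model structure for complete Segal spaces \cite{Rez}. Put $p_1^*B=B\boxtimes\Delta[0]$. The right adjoint of $p_1^*$ is $i_1^*Y=Y\row{0}$. Let $t_!:\sS\to\sset$ be the colimit preserving functor with $t_!(B\boxtimes\Delta[l])=B\times J[l]$.

\begin{theorem}[{\cite[Theorems 4.11, 4.12]{JT}}]\label{the:jt}
The functors $p_1^*:\sset^{Joy}\to\sS^{CSS}$ and $t_!:\sS^{CSS}\to\sset^{Joy}$ are left Quillen equivalences.
\end{theorem}

The categories $\sset_{/S}$ and $\sS_{/X}$ have simplicial combinatorial {\it contravariant model structures}, with the following properties.
\begin{enumerate}
 \item[(R1)] In $\sset_{/S}$, a map with fibrant target is a fibration if and only if it is a right fibration. A map between fibrant objects is a weak equivalence if and only if it is a Kan equivalence on each fiber \cite[Theorems 4.1.5, 4.1.16]{Cis}.
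 \item[(R2)] The structure on $\sS_{/X}$ is a left Bousfield localization of the Reedy model structure. Its fibrant objects are the {\it right fibrations}, that is, the Reedy fibrations $Y\to X$ for which the last vertex maps $Y_n\to Y_0\times_{X_0}X_n$ are Kan equivalences \cite[Theorem 3.12]{RasYon}.
 \item[(R3)] The functors $p_1^*:\sset_{/S}\to\sS_{/p_1^*S}$ and $t_!:\sS_{/X}\to\sset_{/t_!X}$ are left Quillen equivalences of contravariant model structures \cite[Appendix B]{RasYon}.
 \item[(R4)] Composition with a categorical equivalence $S\to S'$ is a left Quillen equivalence of contravariant model structures \cite{HM}. This is used only in Subsection~\ref{subsec:fibrant}.
\end{enumerate}

\subsection{Marked Simplicial Sets}
The {\it marked anodyne} maps \cite[Definition 3.1.1.1]{HTT} form the saturated class generated by
\begin{enumerate}
 \item[(a)] the inner horn inclusions, with only degenerate edges marked,
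 \item[(b)] the inclusions $\Lambda[m]_m\to\Delta[m]$ for $m\geq1$, with the edge $\{m-1,m\}$ marked as well,
 \item[(c)] the maps $\Lambda[2]_1^\sharp\cup\Delta[2]^\flat\to\Delta[2]^\sharp$ and $K^\flat\to K^\sharp$ for Kan complexes $K$.
\end{enumerate}
It suffices to take $K=J[1]$, so this class is generated by a set. Lurie's Cartesian model structure on $\sset^+_{/S}$ is simplicial and combinatorial. The following facts all precede the marked straightening construction in \cite{HTT}, to which the numbers refer.
\begin{enumerate}
 \item[(C1)] The pushout product of a marked anodyne map and a monomorphism is marked anodyne (3.1.2.3). Marked anodyne maps over $S$ are trivial cofibrations (3.1.3.4).
 \item[(C2)] An object $E\to S^\sharp$ is fibrant if and only if it lifts against marked anodyne maps, if and only if it is a Cartesian fibration with exactly the Cartesian edges marked (3.1.1.6, 3.1.4.1).
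 \item[(C3)] Weak equivalences are detected by the Kan complexes $\Map^\sharp_S(-,E)$, and also by the quasi-categories $\Map^\flat_S(-,E)$, for $E$ fibrant (3.1.3.3). A map between fibrant objects is a weak equivalence if and only if it is a categorical equivalence on each fiber (3.1.3.5).
 \item[(C4)] The product $\sset^+\times\sset^+_{/S}\to\sset^+_{/S}$ is a left Quillen bifunctor (3.1.4.3).
 \item[(C5)] In an inner fibration, if the edges $\{1,2\}$ and $\{0,2\}$ of a $2$-simplex are Cartesian, then so is $\{0,1\}$ (2.4.1.7). A Cartesian edge that lies in a fiber is an equivalence there (2.4.1.3, 2.4.1.5).
\end{enumerate}

\begin{lemma}\label{lem:flatsharp}
The functor $(-)^\sharp:(\sset_{/S})^{contra}\to\sset^+_{/S}$ is left Quillen. If $S$ is a quasi-category, so is $(-)^\flat:(\sset_{/S})^{Joy}\to\sset^+_{/S}$.
\end{lemma}

\begin{proof}
Let $E$ be fibrant. Its Cartesian edges span a right fibration $E'\to S$ \cite[2.4.2.5]{HTT}, and $\Map^\sharp_S(B^\sharp,E)=\Map_{/S}(B,E')$. If $S$ is a quasi-category, then $E\to S$ is a Joyal fibration \cite[2.4.1.5, 2.4.6.5]{HTT}, so $B\mapsto\Map^\flat_S(B^\flat,E)=\Map_{/S}(B,E)$ takes Joyal trivial cofibrations to trivial fibrations. Both claims now follow from (C3).
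\end{proof}

\subsection{Complete Segal Objects}
Let $\cC$ be a contravariant model category. A simplicial object $W$ in $\cC$, indexed by $k$, is a {\it complete Segal object} if it is Reedy fibrant and $\Map_\cC(B,W_\bullet)$ is a complete Segal space for all $B\in\cC$. The second condition says that $W$ is local for the maps $u\boxtimes B$, where $u$ is a spine inclusion or $\Delta[0]\to J[1]$. By cell induction it suffices to take $B$ representable. So the left Bousfield localization of the Reedy model structure at these maps exists, and it is simplicial and combinatorial \cite[A.3.7.3]{HTT}. This is the {\it Cartesian model structure} on $\ssset_{/S}$ or $\ssS_{/X}$.

\begin{lemma}\label{lem:cso}
A left Quillen equivalence $F$ of contravariant model categories, applied for each $k$, gives a left Quillen equivalence $sF$ of Cartesian model structures.
\end{lemma}

\begin{proof}
The functor $sF$ is a left Quillen equivalence of Reedy model structures \cite[15.4.1]{Hir} and takes $u\boxtimes B$ to $u\boxtimes FB$. Every object in the target of $F$ is weakly equivalent to some $FB$, so localizing at the maps $u\boxtimes FB$ gives the Cartesian model structure. Now apply \cite[3.3.20]{Hir}.
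\end{proof}

\section{Marked Simplicial Spaces and Naive Fibrations}
In this section we construct the fourth model structure and describe the fibrant objects of all four by lifting properties that do not mention the base.

\begin{definition}\label{def:anodyne}
The {\it Cartesian anodyne} maps form the saturated class generated by the following maps.
\begin{enumerate}
 \item In $\sset^+$: the marked anodyne maps.
 \item In $\ssset$: the maps $u\bx v$ for monomorphisms $u,v$ such that $u$ is a categorical equivalence or $v$ is right anodyne.
 \item In $s\cE$, for $\cE=\sset^+$ or $\ssset$: the maps $j\bx w$ for monomorphisms $j,w$ such that $j$ is Cartesian anodyne or $w$ is a Kan equivalence.
\end{enumerate}
A {\it naive fibration} is a map that lifts against all Cartesian anodyne maps.
\end{definition}

Thus a map $f$ in $s\cE$ is a naive fibration if and only if $f\row{\partial_l}$ is a naive fibration for all $l$ and $f\row{w}$ is a trivial fibration for all horn inclusions $w$. In that case $f\row{w}$ is a naive fibration for every monomorphism $w$. In (2) we may assume that the target of $u$ is connected, and then a map from the target of $u\bx v$ to $S$ factors through the target of $v$.

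\begin{theorem}\label{the:existence}
For every simplicial space $X$ there is a simplicial, combinatorial, left proper model structure on $\sS^+_{/X}$ in which the cofibrations are the monomorphisms, and a map with fibrant target is a fibration if and only if it is a naive fibration. We call it the Cartesian model structure.
\end{theorem}

\begin{proof}
Both the monomorphisms and the Cartesian anodyne maps over $X$ are generated by sets. Tensor with spaces by $Y\otimes K=Y\times(\Delta[0]\boxtimes K)$. The pushout product of $j\bx w$ with a map of spaces $w'$ is $j\bx(w\hx w')$. Hence the pushout product of monomorphisms $c$ and $w'$ is a monomorphism, and it is Cartesian anodyne if $c$ is Cartesian anodyne or $w'$ is a Kan equivalence. Theorem~\ref{the:olschok} with $I=-\otimes\Delta[1]$ now gives the model structure. By adjunction, the pullback cotensor with $w'$ preserves naive fibrations between fibrant objects, so the structure is simplicial by (M1). It is left proper because all objects are cofibrant.
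\end{proof}

We check in Proposition~\ref{prop:fibrant} that the fibrant objects are the ones prescribed in \cite{Ras}. Next we record a standard retract argument.

\begin{lemma}\label{lem:retract}
Let $j:A\to B$ be a monomorphism in $\sset^+$. Suppose that $h:\Delta[1]^\sharp\times B\to B$ is the identity on $\{0\}\times B$ and restricts to a marked map $\Delta[1]^\sharp\times A\cup\{1\}\times B\to A$. Then $j$ is marked anodyne.
\end{lemma}

\begin{proof}
The inclusion at $0$ and the map $h$ exhibit $j$ as a retract of $(\{1\}\to\Delta[1]^\sharp)\hx j$. Apply (C1).
\end{proof}

\begin{proposition}\label{prop:naive}
In each of the four Cartesian model structures, a map with fibrant target is a fibration if and only if it is a naive fibration.
\end{proposition}

\begin{proof}
For marked simplicial spaces this is part of Theorem~\ref{the:existence}.

{\it Marked simplicial sets.} Fibrations are naive by (C1). Let $f:E\to E'$ be a naive fibration with fibrant target, so that $E$ is fibrant by (C2). By (M2), $f=qj$ with $q$ a fibration and $j$ a section of a trivial fibration $r:P\to E$. Lifting against $r$ gives a homotopy
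\begin{equation}\label{eq:h}
 h:J[1]^\sharp\times P\to P
\end{equation}
over $E$ from $\id$ to $jr$ that is constant on $j(E)$. So $j$ is marked anodyne by Lemma~\ref{lem:retract}, and $f$ is a retract of $q$.

{\it Bisimplicial objects.} Let $\cC$ be the contravariant model category $\sset_{/S}$ or $\sS_{/X}$. In the first case call a map {\it basic} if it is right anodyne. In the second call it basic if it is $v\bx w$ for monomorphisms $v,w$ with $v$ right anodyne or $w$ a Kan equivalence.

We claim that a map $g$ in $\cC$ with fibrant target is a fibration if and only if it lifts against basic maps. For $\sset_{/S}$ this is (R1). In $\sS_{/X}$, a map that lifts against basic maps is a right fibration, and hence a fibration by (R2) and (M4). Conversely, let $g$ be a fibration and let $v:B\to B'$ be right anodyne. Since $g$ is a Reedy fibration, the corner map of mapping spaces formed from $p_1^*v$ and $g$ in $\sS$ is a Kan fibration. We must show that it is trivial, which can be checked over each vertex $p_1^*B'\to X$ of $\Map(p_1^*B',X)$. There it is the corner map formed in $\cC$. Now $p_1^*v$ is a trivial cofibration over $p_1^*B'$ by (R3), and hence over $X$, as right fibrations are stable under pullback. This proves the claim.

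The naive fibrations over the base are the maps that lift against $u\bx c$, for monomorphisms $u$ in $\sset$ and $c$ in $\cC$ such that $u$ is a categorical equivalence or $c$ is basic. If $c$ is basic, then $u\bx c$ is a Reedy trivial cofibration, by the claim and (M1). If $u$ is a categorical equivalence, then
\[ \Map(u\boxtimes B,W)=\Map(p_1^*u,\Map_\cC(B,W_\bullet)) \]
is a Kan equivalence for all $B$ and all complete Segal objects $W$, by Theorem~\ref{the:jt}. So $u\bx c$ is a trivial cofibration by $2$-out-of-$3$. Thus fibrations are naive.

Conversely, suppose that the map from $W$ to the base is a naive fibration, and put $W(A)=\lim_{\Delta[k]\to A}W_k\in\cC$. By the claim, each $W(A)$ is fibrant and each monomorphism $u$ induces a fibration $W(u)$. This fibration is trivial if $u$ is a categorical equivalence, so $W$ is a complete Segal object. A naive fibration with fibrant target therefore has fibrant source. It is a Reedy fibration by the claim, and hence a fibration by (M4).
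\end{proof}

\section{Marked Simplicial Sets vs.\ Bisimplicial Sets}\label{sec:core}
This section contains the main argument. Throughout, $S$ is an arbitrary simplicial set.

\subsection{The Marked Diagonal}
For a bisimplicial set $W$, let $LW$ be the diagonal $n\mapsto W_{nn}$, with the image of the degeneracy $W_{01}\to W_{11}$ as marked edges. The functor $L$ preserves colimits and monomorphisms, and
\[ L(A\boxtimes B)=A^\flat\times B^\sharp. \]
In particular $LS=S^\sharp$, and we get an adjunction
\[
\begin{tikzcd}[column sep=0.6in]
 \ssset_{/S} \arrow[r, shift left=1.8, "L", "\bot"'] & \sset^+_{/S}. \arrow[l, shift left=1.8, "R"]
\end{tikzcd}
\]
An element of $(RE)_{kn}$ is a simplex $\sigma\in S_n$ with a map $\Delta[k]^\flat\times\Delta[n]^\sharp\to E$ over $\sigma\circ\pr_2$.

\begin{lemma}\label{lem:LQuillen}
The adjunction $(L,R)$ is a Quillen adjunction.
\end{lemma}

\begin{proof}
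The functor $L$ takes a generating Cartesian anodyne map $u\bx v$ to $u^\flat\hx v^\sharp$, which is a trivial cofibration by Lemma~\ref{lem:flatsharp} and (C4). So $R$ takes fibrations to naive fibrations. Apply Proposition~\ref{prop:naive} and (M1).
\end{proof}

We collect the fibers of an object into one unmarked simplicial set:
\[ E^\fib=\coprod_{s\in S_0}E_s, \qquad\qquad W^\fib=W_{\bullet0}=\coprod_{s\in S_0}i_1^*W_s. \]
Here the fiber $W_s=\Map_{/S}(\{s\},W_\bullet)$ is viewed as a simplicial space with $n$ as its space index. It is a complete Segal space if $W$ is fibrant, and then $W^\fib$ is a quasi-category. Note that $(RE)^\fib=E^\fib$.

\begin{lemma}\label{lem:fibers}
A map between fibrant objects of $\sset^+_{/S}$ or $\ssset_{/S}$ is a weak equivalence if and only if it induces a categorical equivalence on $(-)^\fib$.
\end{lemma}

\begin{proof}
The marked case is (C3). By (M4) and (R1), a map $W\to V$ is a weak equivalence if and only if each $W_s\to V_s$ is a level-wise equivalence. By Theorem~\ref{the:jt}, this is detected by $i_1^*$.
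\end{proof}

\subsection{D\'ecalage and the Codiagonal}
The {\it d\'ecalage} of a simplicial set $A$ is the bisimplicial set
\[ (DA)_{kn}=\Hom(\Delta[n]\star\Delta[k],A)=A_{n+1+k}. \]
The functor $D$ preserves colimits and monomorphisms. Restriction to $\Delta[k]$ and to $\Delta[n]$ gives a map $DA\to A\boxtimes A$. For a simplex this map is the inclusion
\[ D\Delta[m]=\{(\beta,\alpha):\max\alpha\leq\min\beta\}\subseteq\Delta[m]\boxtimes\Delta[m]. \]
If $A$ lies over $S$, then $DA$ lies over $S$ by the second projection. The resulting functor $D:\sset_{/S}\to\ssset_{/S}$ has a right adjoint $T$, the {\it codiagonal}. An $m$-simplex of $TW$ is a simplex $\Delta[m]\to S$ together with a map $D\Delta[m]\to W$ over $S$. In particular $(TW)_s=T(W_s)$. Precomposition with the first projection $D\Delta[m]\to\Delta[m]\boxtimes\Delta[0]$ defines a natural map
\[ \iota:W^\fib\to(TW)^\fib. \]

\begin{lemma}\label{lem:iota}
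If $W$ is fibrant, then $\iota$ is a categorical equivalence of quasi-categories.
\end{lemma}

\begin{proof}
We may assume that $S$ is a point. In level $k$, the first projection $DA\to p_1^*A$ is the map $\coprod_{\beta\in A_k}A_{/\beta}\to A_k$. Each slice $A_{/\beta}$ is contractible, since repeating the first vertex of $\beta$ is an extra degeneracy. So $D\to p_1^*$ is a level-wise equivalence. It follows that $D:\sset^{Joy}\to\sS^{CSS}$ is left Quillen, as $p_1^*$ is. The induced map of right adjoints is $\iota$, and (M3) applies.
\end{proof}

Here is the combinatorial input to the proof.

\begin{lemma}\label{lem:horn}
Let $A=\Lambda[m]_i$ with $0<i\leq m$, and let $D'\subseteq D\Delta[m]$ consist of the pairs $(\beta,\alpha)$ with $\beta$ in $A$. Then
\begin{enumerate}
 \item $DA\to D'$ is Cartesian anodyne,
 \item $D'\to D\Delta[m]$ is a pushout of $A\boxtimes\{0\}\to\Delta[m]\boxtimes\{0\}$.
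\end{enumerate}
\end{lemma}

\begin{proof}
(1) A nondegenerate $k$-simplex $\beta$ of $A$ with first vertex $b$ determines a copy of $\Delta[k]\boxtimes\Delta[b]$ in $D'$, and these copies cover $D'$. Add them to $DA$ one at a time, in order of increasing $k$. The part of the copy for $\beta$ that is already present is
\[ \partial\Delta[k]\boxtimes\Delta[b]\ \cup\ \Delta[k]\boxtimes C, \]
where $C\subseteq\Delta[b]$ consists of those $\alpha$ that together with $\beta$ span a simplex of $A$. Since $b$ is a vertex of $\beta$, the subcomplex $C$ is a cone with apex $b$. Hence $C\to\Delta[b]$ is a composite of pushouts of the horn inclusions $\partial\Delta[r]\star\Delta[0]\to\Delta[r]\star\Delta[0]$, and so it is right anodyne.

(2) Since $i\neq0$, a simplex $\beta$ outside $A$ contains the vertex $0$. This forces $\alpha$ to be constant at $0$.
\end{proof}

We have $D\Delta[1]=\Delta[1]\boxtimes\{0\}\cup\{1\}\boxtimes\Delta[1]$. Restricting an edge $e$ of $TW$ to $\Delta[1]\boxtimes\{0\}$ gives an edge $\nu(e)$ of $W^\fib$. For fibrant $W$, we {\it mark} $e$ if $\nu(e)$ is an equivalence. From now on $TW$ carries this marking. Note that $TS=S^\sharp$.

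\begin{proposition}\label{prop:T}
The functor $T$ preserves fibrant objects, as well as fibrations and weak equivalences between them.
\end{proposition}

\begin{proof}
Let $f:W\to V$ be a fibration between fibrant objects. It is a naive fibration, so $f^\fib$ is a Joyal fibration of quasi-categories.

We first show that $Tf$ lifts against the horns of types (a) and (b). Transpose the lifting problem and extend over $D'$ by Lemma~\ref{lem:horn}(1). By Lemma~\ref{lem:horn}(2), it remains to lift $\Lambda[m]_i\boxtimes\{0\}\to\Delta[m]\boxtimes\{0\}$ against $f$, that is, to lift the same horn against $f^\fib$. This is possible for inner horns. For type (b) with $m=1$ we must lift an equivalence to an equivalence with prescribed target, which is also possible. For type (b) with $m\geq2$ it suffices, by Joyal's lifting theorem \cite[2.4.1.5]{HTT}, that the last edge of the new horn is an equivalence. To see this, consider the square
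\[ \Delta[1]\boxtimes\Delta[1]\cong\{m-1,m\}\boxtimes\{0,m-1\}\subseteq D'\to W. \]
Its side $\Delta[1]\boxtimes\{0\}$ is the edge in question. Its side $\Delta[1]\boxtimes\{1\}$ is an equivalence by the definition of the marking, so it extends over $J[1]\boxtimes\{1\}$. Lifting $(\Delta[1]\to J[1])\bx(\{1\}\to\Delta[1])$ against $W\to S$ shows that the first side extends over $J[1]$ too.

Taking $V=S$, we conclude that $TW\to S$ is a Cartesian fibration and that its marked edges are Cartesian. Conversely, let $e:D\Delta[1]\to W$ be a Cartesian edge. The surjections $\sigma_0=(0,0,1)$ and $\sigma_1=(0,1,1)$ from $[2]$ to $[1]$ satisfy $\sigma_0\leq\sigma_1$, so $\sigma_1\boxtimes\sigma_0$ restricts to a map $D\Delta[2]\to D\Delta[1]$. Its composite with $e$ is a $2$-simplex of $TW$. The edge $\{0,2\}$ of this simplex is $e$, the edge $\{0,1\}$ is $\iota\nu(e)$, and the edge $\{1,2\}$ is marked because $\nu$ takes it to a degenerate edge. By (C5), $\iota\nu(e)$ is an equivalence. By Lemma~\ref{lem:iota} so is $\nu(e)$, which means that $e$ is marked. Thus $TW$ is fibrant.

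The maps of type (c) only add markings, so $Tf$ lifts against them because $TW$ is fibrant. Hence $Tf$ is a fibration by Proposition~\ref{prop:naive}. Weak equivalences are preserved by Lemmas~\ref{lem:fibers} and~\ref{lem:iota}.
\end{proof}

\subsection{The Two Composites}
We now compare $RT$ and $TR$ with the identity.

\begin{lemma}\label{lem:eta}
For fibrant $W$ there is a natural weak equivalence $\eta:W\to RTW$.
\end{lemma}

\begin{proof}
An $m$-simplex of $LW$ is a map $\Delta[m]\boxtimes\Delta[m]\to W$, which we can restrict to $D\Delta[m]$. This defines a map $LW\to TW$ over $S$. It takes a marked edge to an edge $e$ with $\nu(e)$ degenerate, so it preserves markings. Its adjoint $\eta$ satisfies $\eta^\fib=\iota$. Apply Lemmas~\ref{lem:fibers} and~\ref{lem:iota}.
\end{proof}

For the other composite, let $\Ar[m]\subseteq\Delta[m]^\flat\times\Delta[m]^\sharp$ be the full marked simplicial subset on the vertices $(b,a)$ with $a\leq b$. This is the nerve of the arrow category of $[m]$, and it contains both the diagonal $\Delta[m]^\flat$ and $LD\Delta[m]$. For fibrant $E\in\sset^+_{/S}$, define an $m$-simplex of $QE$ to be a simplex $\sigma\in S_m$ with a map $\Ar[m]\to E$ over $\sigma\circ\pr_2$. Restriction to the two subobjects gives natural maps of simplicial sets
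\[ E\xleftarrow{\ \delta\ }QE\xrightarrow{\ \rho\ }TRE \]
over $S$. We mark an edge of $QE$ if its image under $\delta$ is marked.

\begin{lemma}\label{lem:Q}
The functor $Q$ preserves fibrant objects, as well as fibrations and weak equivalences between them. The maps $\delta$ and $\rho$ are weak equivalences in $\sset^+_{/S}$.
\end{lemma}

\begin{proof}
Let $f:E\to E'$ be a fibration between fibrant objects. Let $A\subseteq\Ar[m]$ be the union of the diagonal and the arrow categories of the proper subsets of $[m]$. Forming arrow categories preserves intersections, so lifting $\partial_m$ against $QE\to E\times_{E'}QE'$ amounts to lifting $A\to\Ar[m]$ against $f$. The inequality $(b,a)\leq(b,b)$ defines a homotopy $\Delta[1]^\sharp\times\Ar[m]\to\Ar[m]$, which respects markings because it does not change $b$. It starts at the identity, preserves each piece of $A$ and ends in the diagonal. So $A\to\Ar[m]$ is marked anodyne by Lemma~\ref{lem:retract}, and $QE\to E\times_{E'}QE'$ is a trivial fibration. Hence $Qf$ is a fibration. The case $E'=S^\sharp$ shows that $\delta$ is a trivial fibration, and the first sentence of the lemma follows.

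An edge $e$ of $QE$ is a $2$-simplex $(0,0)\to(1,0)\to(1,1)$ of $E$. Its first edge is $\nu(\rho e)$, its second edge is Cartesian and its long edge is $\delta e$. So $\rho$ preserves markings, by (C5). Finally, precomposition with $\pr_1:\Ar[m]\to\Delta[m]^\flat$ is a section of the trivial fibration $\delta^\fib$, and its composite with $\rho^\fib$ is $\iota:(RE)^\fib\to(TRE)^\fib$. So $\rho$ is a weak equivalence by Lemmas~\ref{lem:fibers} and~\ref{lem:iota}.
\end{proof}

\begin{theorem}\label{the:sets}
For every simplicial set $S$, the functor $L:\ssset_{/S}\to\sset^+_{/S}$ is a left Quillen equivalence.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:LQuillen} and Proposition~\ref{prop:T}, $R$ and $T$ induce functors between the homotopy categories of fibrant objects. They are mutually inverse by Lemmas~\ref{lem:eta} and~\ref{lem:Q}. Apply (M3).
\end{proof}

\section{Equivalence of Cartesian Model Structures}
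It remains to pass to simplicial spaces and to assemble the four equivalences.

\subsection{Marked Simplicial Spaces vs.\ Bisimplicial Spaces}
The functors $L,R,T,Q$ and the maps $\eta,\delta,\rho$ are natural in the pair consisting of an object and its base. So over a simplicial space $X$ we can apply them to each row $Y\row{l}\to X\row{l}$, and we keep the same names. In particular we obtain an adjunction $(L,R)$ between $\ssS_{/X}$ and $\sS^+_{/X}$.

Let $f:Y\to Z$ be a fibration between fibrant objects in either category, and let $w:K\to\Delta[l]$ be a monomorphism. Then the maps
\[ Y\row{l}\xrightarrow{\ f\row{w}\ }Y\row{K}\times_{Z\row{K}}Z\row{l}\longrightarrow Z\row{l}\longrightarrow X\row{l} \]
are naive fibrations. By Proposition~\ref{prop:naive}, $f\row{w}$ is a fibration between fibrant objects over $X\row{l}$.

\begin{lemma}\label{lem:rows}
A map $f:Y\to Z$ between fibrant objects of $\sS^+_{/X}$ or $\ssS_{/X}$ is a weak equivalence if and only if each row $Y\row{l}\to Z\row{l}$ is a weak equivalence over $X\row{l}$.
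\end{lemma}

\begin{proof}
The rows of a trivial fibration are trivial fibrations. By (M2) we may therefore assume that $f$ is a fibration, and one implication follows. Suppose that the rows are weak equivalences. We show by induction that each $f\row{\partial_l}$ is a trivial fibration, so that $f$ is one. By the induction hypothesis $Y\row{\partial\Delta[l]}\to Z\row{\partial\Delta[l]}$ is a trivial fibration, and so is its pullback to $Z\row{l}$. The fibration $f\row{\partial_l}$ is then trivial by $2$-out-of-$3$.
\end{proof}

\begin{theorem}\label{the:spaces}
For every simplicial space $X$, the functor $L:\ssS_{/X}\to\sS^+_{/X}$ is a left Quillen equivalence.
\end{theorem}

\begin{proof}
Let $G$ be $R$, $T$ or $Q$, let $f$ be a fibration between fibrant objects, and let $w:K\to\Delta[l]$ be a monomorphism. We claim that
\[ (Gf)\row{w}=G(f\row{w}). \]
Apart from markings, this holds because $G$ preserves limits of pairs: its simplices are defined as maps out of fixed pairs. The marking of $QE$ is pulled back from $E$, so it is compatible with limits. For $T$, note that after applying $(-)^\fib$ the target of $f\row{w}$ is built from rows by finitely many pullbacks of quasi-categories along Joyal fibrations. An edge in such a pullback is an equivalence if and only if its components are. This proves the claim.

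By Section~\ref{sec:core}, $G$ preserves fibrations and trivial fibrations between fibrant objects over $X\row{l}$. So $Gf$ is a naive fibration. Hence $R$, $T$ and $Q$ preserve fibrant objects over $X$, and $(L,R)$ is a Quillen adjunction by (M1). By Lemma~\ref{lem:rows}, $T$ preserves weak equivalences between fibrant objects and $\eta,\delta,\rho$ are weak equivalences. So $T$ again induces an inverse of the derived functor of $R$.
\end{proof}

\subsection{Quillen Equivalence of the Four Model Structures}
The marked Joyal--Tierney functors are
\[ (p_1^+)^*B=B\boxtimes\Delta[0], \qquad\qquad t^+_!Y=\int^{[l]\in\Delta}Y\row{l}\times J[l]^\sharp. \]
They are left adjoints, they agree with $p_1^*$ and $t_!$ on underlying objects, and they commute with $(-)^\sharp$.

\begin{theorem}\label{the:main}
Let $S$ be a simplicial set and $X$ a simplicial space. The following squares commute up to natural isomorphism, and all their arrows are left Quillen equivalences.
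\[
\begin{tikzcd}[row sep=0.45in, column sep=0.4in]
 (\ssset_{/S})^{Cart} \arrow[r,"sp_1^*"] \arrow[d,"L"'] & (\ssS_{/p_1^*S})^{Cart} \arrow[d,"L"] &
 (\ssS_{/X})^{Cart} \arrow[r,"st_!"] \arrow[d,"L"'] & (\ssset_{/t_!X})^{Cart} \arrow[d,"L"] \\
 (\sset^+_{/S})^{Cart} \arrow[r,"(p_1^+)^*"'] & (\sS^+_{/p_1^*S})^{Cart} &
 (\sS^+_{/X})^{Cart} \arrow[r,"t^+_!"'] & (\sset^+_{/t_!X})^{Cart}
\end{tikzcd}
\]
\end{theorem}

\begin{proof}
All the functors preserve colimits. Both composites on the left take $A\boxtimes B$ to $(A^\flat\times B^\sharp)\boxtimes\Delta[0]$, and both on the right take $A\boxtimes B\boxtimes\Delta[l]$ to $A^\flat\times B^\sharp\times J[l]^\sharp$. So the squares commute.

$\bullet$ {\bf Vertical arrows:} These are Theorems~\ref{the:sets} and~\ref{the:spaces}.

$\bullet$ {\bf Top arrows:} Apply Lemma~\ref{lem:cso} to (R3).

$\bullet$ {\bf Bottom arrows:} By $2$-out-of-$3$ it suffices to show that they are left Quillen. They preserve monomorphisms, so by Proposition~\ref{prop:naive} and (M1) it suffices that they preserve Cartesian anodyne maps. For $(p_1^+)^*$ this holds by definition. For the other functor we have $t_!^+(j\bx w)=j\hx(t_!w)^\sharp$, where the map of spaces $w$ is viewed as constant in $n$. By (C1) we only need that $(t_!w)^\sharp$ is marked anodyne when $w$ is a horn inclusion $\Lambda[l]_i\to\Delta[l]$. In that case $t_!w$ includes into $J[l]$ the union of the faces $J[l-1]$ that contain the vertex $i$. The contraction of $J[l]$ to $i$ preserves each of these faces, so Lemma~\ref{lem:retract} applies.
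\end{proof}

\begin{remark}
The functor called $(t^+)_!$ in \cite{Ras} has $\Delta[l]^\sharp$ in place of $J[l]^\sharp$, so it takes values over $\diag X$. Pushed forward along $\diag X\to t_!X$, it maps naturally to our $t^+_!$. This map is a weak equivalence on each $B\boxtimes\Delta[l]$, because $\Delta[l]^\sharp\to J[l]^\sharp$ is marked anodyne (contract to $l$ in Lemma~\ref{lem:retract}). Both functors preserve colimits and monomorphisms, so it is a weak equivalence on all objects by skeletal induction. Hence that functor is a left Quillen equivalence as well. The push-forward is necessary. For $X=\Delta[0]\boxtimes\Delta[1]$, the trivial cofibration $\{0\}\to X$ is sent to $\{0\}\to\Delta[1]^\sharp$, which is not a weak equivalence over $\Delta[1]$.
\end{remark}

\subsection{Invariance and the Fibrant Marked Simplicial Spaces}\label{subsec:fibrant}
We finish by checking that Theorem~\ref{the:existence} produces the model structure described in \cite{Ras}. Since the cofibrations agree, it suffices to compare fibrant objects. We use a consequence of Theorem~\ref{the:sets} that Lurie obtains from straightening \cite[3.3.1.1]{HTT}.

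\begin{corollary}\label{cor:invariance}
A categorical equivalence $g:S\to S'$ induces a left Quillen equivalence $g_!:\sset^+_{/S}\to\sset^+_{/S'}$. Consequently $(-)^\flat:(\sset_{/S})^{Joy}\to\sset^+_{/S}$ is left Quillen for every $S$.
\end{corollary}

\begin{proof}
The functor $g_!$ preserves monomorphisms and marked anodyne maps, so it is left Quillen. It commutes with $L$, and on bisimplicial sets it is a Quillen equivalence by (R4) and Lemma~\ref{lem:cso}. This proves the first claim. For the second, choose $S'$ to be a quasi-category, and use Lemma~\ref{lem:flatsharp} and the fact that $g_!$ reflects weak equivalences.
\end{proof}

\begin{proposition}\label{prop:fibrant}
An object $p:(Y,M)\to X^\sharp$ of $\sS^+_{/X}$ is fibrant if and only if
\begin{enumerate}
 \item $Y\to X$ is a fibration in $\sS^{CSS}$,
 \item $i_1^*Y\to i_1^*X$ is a Cartesian fibration of simplicial sets,
 \item $M$ is the full subspace of $Y_1$ on the Cartesian edges of $i_1^*Y$.
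\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $p$ is fibrant. Then its row $0$ is fibrant, and $p\row{w}$ is a trivial fibration for each vertex $w$ of $\Delta[l]$. This gives (2) and (3). For (1) we show that $c^\flat$ is a weak equivalence for each CSS trivial cofibration $c$ over $X$. The map $(t_!c)^\flat$ is a weak equivalence over $t_!X$, by Theorem~\ref{the:jt} and Corollary~\ref{cor:invariance}. The natural map $(t_!Z)^\flat\to t_!^+(Z^\flat)$ is marked anodyne, being a pushout of a sum of maps $J[l]^\flat\to J[l]^\sharp$. So $t^+_!(c^\flat)$ is a weak equivalence, and hence so is $c^\flat$ by Theorem~\ref{the:main}.

Conversely, assume (1)--(3). As $p_1^*$ is left Quillen and $\sS^{CSS}$ is simplicial, the underlying map of $p\row{w}$ is a Joyal fibration for each monomorphism $w$, and it is trivial if $w$ is a Kan equivalence. Given a vertex $w$ of $\Delta[l]$, mark those edges of $Y\row{l}$ whose restriction along $w$ is Cartesian. This makes $p\row{w}$ a trivial fibration of marked simplicial sets whose target is fibrant over $X\row{l}$. By (C2) the marking consists of the Cartesian edges of $Y\row{l}$. It is thus independent of $w$, and so it is the marking given by $M$. Hence all rows of $p$ are fibrant, and $p\row{w}$ is a trivial fibration of marked simplicial sets for each horn inclusion $w$.

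It remains to show that $f=p\row{\partial_l}$ is a naive fibration. By induction on $l$, its target is fibrant over $X\row{l}$. Factor $f=qj$ by (M2), with $r:P\to Y\row{l}$ and $h$ as in \eqref{eq:h}. On underlying simplicial sets $j$ is a Joyal trivial cofibration, so there is a map $g:P\to Y\row{l}$ with $gj=\id$ and $fg=q$. Then $gh$ is a $J[1]$-homotopy over $X\row{l}$ from $g$ to the marked map $r$. The map $(\{1\}\to J[1]^\flat)\hx(P^\flat\to P)$ only adds markings, and it is a trivial cofibration by (C4). As $Y\row{l}$ is fibrant, it follows that $g$ preserves markings. So $f$ is a retract of the fibration $q$.
\end{proof}

\end{document}
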